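\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the Higher Genus Free Energies for Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g\ge2$ and every cohomological field theory with unit, semisimple or not, we write
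the genus $g$ free energy as a finite universal sum over weighted dual graphs with vertices of
lower genus, plus a differential polynomial of order at most $g-1$. This genus $g$
$G$-function is an explicit integral over moduli spaces of curves. It vanishes in all genera
for the $ADE$ singularities and for the $\PP^1$-orbifolds of positive Euler characteristic.
The result extends the genus two decomposition of Dubrovin, Liu and Zhang. We also prove that
the order $g-1$ is optimal, and that a polynomial remainder cannot be reached without weights
on the edges.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=(\Omega_{g,n})$ be a cohomological field theory (CohFT) with unit on a finite
dimensional space $V$ with metric $\eta$, basis $e_\al$ and unit $e=e_1$. The classes
$\Omega_{g,n}$ lie in the even cohomology of $\oM_{g,n}$, with coefficients in a commutative
$\mathbb C$-algebra, and all cohomological degrees are complex degrees. We assume neither
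semisimplicity nor homogeneity. The \emph{free energy} is $\F=\sum_g\epsilon^{2g-2}\F_g$, where
\[
\F_g=\sum_n\frac1{n!}\int_{\oM_{g,n}}\Omega_{g,n}\big(t(\psi_1),\dots,t(\psi_n)\big),
\qquad t(z)=\sum_{p\ge0}t^{\al,p}e_\al z^p .
\]
The free energies of a semisimple Frobenius manifold are of this form \cite{DZ,Giv,Tel}.

Write $\p_{\al,p}=\p/\p t^{\al,p}$, $\p_\al=\p_{\al,0}$, $\p_x=\p_{1,0}$, and put
\[
v^\al=\eta^{\al\beta}\p_x\p_\beta\F_0,\qquad v^{(k)}=\p_x^kv,\qquad
M_{\al\beta}=\p_x\p_\al\p_\beta\F_0 .
\]
The series $y_0=v$, $y_1=v_x-e$ and $y_k=v^{(k)}$ $(k\ge2)$ are formal coordinates on the
large phase space. The \emph{small phase space} is given by $y_1=y_2=\dots=0$. A
\emph{differential polynomial} is a polynomial in $v_x,v_{xx},\dots$ whose coefficients are
power series in $v$; it is graded by $\deg v^{(k)}=k$. We also need the shifted theory and its
\emph{ancestors},
\begin{gather*}
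\Omega^v_{g,n}(a_1,\dots,a_n)=\sum_m\frac1{m!}\,\pi_{m*}\Omega_{g,n+m}(a_1,\dots,a_n,v,\dots,v),\\
\la\tau_{k_1}(a_1)\cdots\tau_{k_n}(a_n)\ra_g^v=
\int_{\oM_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\Omega^v_{g,n}(a_1,\dots,a_n),
\end{gather*}
where $\pi_m$ forgets the last $m$ points. The class $\Omega^v_{0,3}$ defines a product
$a\cdot b$ on $V$. With one index raised, $M$ is the operator of multiplication by $v_x$. In
genus one it is known \cite{DW} that
\begin{equation}\label{F1}
\F_1=\tfrac1{24}\log\det M+G(v).
\end{equation}

Dubrovin, Liu and Zhang \cite{DLZ} decomposed the free energy $\F_2$ of a semisimple Frobenius
manifold into the contributions of sixteen dual graphs and a remainder
$G^{(2)}(u,u_x,u_{xx})$, which is rational in the jets of the canonical coordinates. They
conjectured that $G^{(2)}$ vanishes for the singularities and the $\PP^1$-orbifolds of $ADE$
type. This was proved in \cite{FLZZ} for $A_n$, and by Liu and Wang \cite{LW1,LW2} in general.
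They also asked for the geometric meaning of the remainder and, as their main open problem, for
a decomposition in genus $g\ge3$. The closest higher genus result known to us is due to Shadrin
and Wang \cite{SW}. It identifies the leading part of $\F_g$, in the semisimple case, with a sum
of KdV free energies.

Our main result is a decomposition in all genera with a polynomial remainder.

\begin{thm}\label{main}
For every $g\ge2$ there are finitely many weighted graphs $\Gamma$ of genus $g$, all of whose
vertices have genus less than $g$, and rational numbers $c_\Gamma$, such that for every CohFT
with unit
\begin{equation}\label{dec}
\F_g=\sum_\Gamma c_\Gamma\,Q_\Gamma+\G_g\big(v,v_x,\dots,v^{(g-1)}\big).
\end{equation}
The \emph{genus $g$ $G$-function} $\G_g$ is the differential polynomial
\begin{equation}\label{Gg}
\G_g=\sum_{n=g}^{2g-2}\frac1{n!}\sum_{\substack{k_1,\dots,k_n\ge1\\k_1+\dots+k_n=2g-2}}
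\int_{\oM_{g,n}}\beta_{g;k_1,\dots,k_n}\,\Omega^v_{g,n}\big(v^{(k_1)},\dots,v^{(k_n)}\big),
\end{equation}
with the tautological classes $\beta_{g;k_1,\dots,k_n}$ of degree $2g-2$ defined by
\eqref{beta}. In particular, $\G_2$ is the quadratic form
\begin{equation}\label{G2}
\G_2=\tfrac12\la\tau_1(v_x)\tau_1(v_x)\ra^v_2-\la\tau_1(v_x\cdot v_x)\ra^v_2 .
\end{equation}
\end{thm}

We now explain the graphs. A \emph{weighted graph} is the dual graph of a connected stable
curve in which every edge has a \emph{weight} $\mu\ge0$ and each half of an edge has a
\emph{level} $k\ge0$. Its genus is the arithmetic genus of the curve. Define the ancestor
derivatives (compare the operator $T$ of \cite{Liu}) by
\[
\bp_{\al,k}=\p_{\al,k}-\sum_{j<k}\eta^{\beta\gamma}\,
\big(\p_{\al,k-1-j}\p_\gamma\F_0\big)\,\bp_{\beta,j},\qquad\text{so that }\bp_{\al,0}=\p_\al .
\]
In a product of these operators the coefficients are never differentiated. The contribution
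$Q_\Gamma$ is computed as follows.
\begin{itemize}
\item[i)] A vertex of genus $h$ carries $\F_h$.
\item[ii)] A leg acts on its vertex by $\p_x$.
\item[iii)] A half-edge of level $k$ acts on its vertex by $\bp_{\al,k}$.
\item[iv)] After all differentiations, an edge of weight $\mu$ contracts its two indices with
$(M^{-\mu})^{\al\beta}$. For $\mu=0,1,2$ this is $\eta^{-1}$, $M^{-1}$, $M^{-1}\eta M^{-1}$.
\end{itemize}
When all weights are one and all levels are zero, these are the rules of \cite{DLZ}. The graphs
in \eqref{dec} can be chosen with two further properties.
\begin{enumerate}
\item The levels at a vertex of genus $h$ add up to at most $\max(h-1,0)$. So vertices of genus
zero and one carry only primary derivatives.
\item The number of legs equals the sum of the weights. It also equals the number of edges plus
the sum of the levels.
\end{enumerate}

The decomposition separates the invariants without descendants in the same way as that of
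\cite{DLZ}.

\begin{lem}\label{small}
The graph sum in \eqref{dec} vanishes on the small phase space.
\end{lem}

Formula \eqref{Gg} also gives the remainder a geometric meaning: $\G_g$ depends only on the
components of degree $g-1+n$ of the classes $\Omega_{g,n}$. This leads to an analogue, in all
genera, of the conjecture of \cite{DLZ}.

\begin{thm}\label{ade}
Let $g\ge2$.
\begin{itemize}
\item[(a)] $\G_g=0$ for the FJRW theory of every $ADE$ singularity and for the Gromov--Witten
theory of every $\PP^1$-orbifold of positive Euler characteristic.
\item[(b)] There is a finite rational combination of weighted graphs with vertices of genus
zero only which equals $\F_g$ for all $ADE$ singularities.
\item[(c)] There is such a combination with vertices of genus zero and one which equals $\F_g$
for all $ADE$ singularities and all $\PP^1$-orbifolds of nonnegative Euler characteristic.
\end{itemize}
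\end{thm}

Part (b) is a version, with weighted edges, of the diagram ansatz of Eguchi, Yamada and Yang
\cite{EYY}. A reduction of the $r$-spin theory to genus zero, one correlator at a time, was
given in \cite{FSZ}.

The last theorem shows that the order of $\G_g$ and the use of weights are both forced.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] No decomposition \eqref{dec} valid for all CohFTs of rank one has a remainder that
depends only on $v,v_x,\dots,v^{(g-2)}$.
\item[(b)] There is no finite combination $\sum c_\Gamma Q_\Gamma$ of genus two graphs with
vertices of genus zero and one, levels zero and weights one, such that
$\F_2-\sum c_\Gamma Q_\Gamma$ is a differential polynomial for every semisimple CohFT.
\end{itemize}
\end{thm}

\begin{rmk}
The function $\G_2$ is not the function $G^{(2)}$ of \cite{DLZ}; the two differ by a universal
sum of weighted graphs. Our constants $c_\Gamma$ are not unique. The proof gives a finite
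procedure for computing them, but we do not tabulate them.
\end{rmk}

The proof rests on two known theorems, recalled in Section \ref{s21}: the topological recursion
relations of Clader, Janda, Wang and Zakharov, and the DR/DZ equivalence. The idea of cutting
the free energy at descendant degree $2g-2$ is due to Buryak, Dubrovin, Gu\'er\'e and Rossi
\cite{BDGR}, and our classes $\beta$ are modelled on the $B$-classes of \cite{BGR}. These
results concern individual correlators or the equations of the hierarchy. The step that sums
infinitely many correlators into finitely many graphs is the recursion \eqref{rec}, a higher
genus counterpart of Dubrovin's quadratic formula for $\F_0$ \cite{Dub}.

Section \ref{s22} constructs $\G_g$ and proves Lemma \ref{small}. Sections \ref{s23} and
\ref{s24} prove Theorems \ref{main} and \ref{sharp}. Theorem \ref{ade} is proved in Section
\ref{s3}.

\section{General Results}

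\subsection{Ancestors and tautological relations}\label{s21}

We use multi-indices $A=(\al,p)$ and $B=(\beta,q)$, and write $\nabla$ for the flat derivative
in $v$. The following facts are standard \cite{Dub,Giv,KM}. The second derivatives of $\F_0$
are functions of $v$, say $\p_A\p_B\F_0=\Theta^{[0]}_{AB}(v)$, and $\p_\al v=e_\al\cdot v_x$.
The operator
\[
S(z)e_\al=e_\al+\sum_{p\ge0}z^{-p-1}\,\Theta^{[0]}_{\al,p;\gamma,0}(v)\,\eta^{\gamma\beta}e_\beta
\]
satisfies $z\nabla_aS=a\cdot S$. Put
\[
\tilde t(z)=t(z)-ez,\qquad \tilde s(z)=[S(z)\tilde t(z)]_+=\sum_k\tilde s_kz^k,\qquad
s(z)=\tilde s(z)+ez .
\]
Then $\tilde s_0=0$. Applying $\p_x$ to $\tilde s(z)$ gives
\begin{equation}\label{s}
\tilde s_1=-v_x^{-1},\qquad \tilde s_{k+1}=v_x^{-1}\cdot\p_x\tilde s_k .
\end{equation}
The operator $\bp_{\al,k}$ is the derivative in the direction $[S^{-1}e_\al z^k]_+$. For
$2h-2+n>0$ the ancestor--descendant correspondence reads
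\begin{equation}\label{KM}
\bp_{\al_1,k_1}\cdots\bp_{\al_n,k_n}\F_h=\sum_m\frac1{m!}
\la\tau_{k_1}(e_{\al_1})\cdots\tau_{k_n}(e_{\al_n})\,s(\psi)^m\ra_h^v .
\end{equation}
We call \eqref{KM} a \emph{vertex tensor}. It is the integral of $\prod\psi_i^{k_i}$ against the
translation of $\Omega^v$ by $s$. That translation satisfies the splitting axioms \cite{PPZ},
so tautological relations apply to vertex tensors just as they do to ancestors.

Let $\Sigma$ be the slice $t^{\al,0}=0$. On it $v=0$ and $s=t$. By \eqref{KM}, the values at
$t$ of $\F_g$ $(g\ge2)$, of the jets $v^{(k)}$ $(k\ge1)$ and of the ancestors are the values at
$s\in\Sigma$ of the same quantities for the shifted theory. This gives the \emph{shift
principle}: an identity among these quantities which holds on $\Sigma$ for all CohFTs holds
everywhere.

We work with three spaces of tensor expressions. Each is generated from $\eta$, $\eta^{-1}$,
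$e$ and the tensors listed below by tensor products, permutations of indices, contractions and
finite rational linear combinations.
\begin{itemize}
\item $\K_h$: the ancestors of genus at most $h$.
\item $\cS_h$: the same ancestors, $M^{-1}$, and the jets $v^{(k)}$ with $k\ge1$.
\item $\B_h$: the vertex tensors of genus at most $h$, and $M^{-1}$.
\end{itemize}
A quantity \emph{belongs} to one of these spaces if a single expression represents it for all
CohFTs. The comparison formula for $\psi$-classes gives
\begin{equation}\label{nabla}
\nabla_a\Big\la\prod_i\tau_{k_i}(a_i)\Big\ra^v_h=\Big\la\tau_0(a)\prod_i\tau_{k_i}(a_i)\Big\ra^v_h
-\sum_j\Big\la\tau_{k_j-1}(a\cdot a_j)\prod_{i\ne j}\tau_{k_i}(a_i)\Big\ra^v_h ,
\end{equation}
with $\tau_{-1}=0$. So $\K_h$ is closed under $\nabla$, and $\cS_h$ is closed under
$\p/\p v^{(k)}$ and $\p_\al$. By \eqref{s}, $\tilde s_k\in\cS_0$. The space $\B_h$ is also
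closed under $\p_\al$. Indeed $\p_\al S^{-1}=-z^{-1}S^{-1}\circ(e_\al\cdot v_x\,\cdot)$, and
the operator $e_\al\cdot v_x\,\cdot$ is the vertex tensor $\p_\al\p_\beta\p_\gamma\F_0$ with
one index raised.

A \emph{$\psi$-stratum} is the push-forward of a monomial in $\psi$-classes under the gluing
map of a stable graph. It is \emph{reduced} if the monomial has degree at most $\max(h-1,0)$ at
each vertex of genus $h$. We use the following theorem of \cite{CJWZ}: every monomial of degree
at least $\max(h,1)$ in the $\psi$-classes on $\oM_{h,n}$ is a rational combination of
$\psi$-strata with at least one edge. The point is that no $\kappa$-classes occur.

\begin{lem}\label{red}
Every $\psi$-stratum is a rational combination of reduced ones. If $g,n\ge1$, a $\psi$-stratum
of degree greater than $g-2+n$ on $\oM_{g,n}$ is a rational combination of $\psi$-strata with
no vertex of genus $g$.
\end{lem}

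\begin{proof}
Apply the theorem at any vertex where the bound fails. The number of edges grows, so the
process stops. A reduced stratum with a vertex of genus $g$ is a tree whose other vertices are
rational. It has at most $n-1$ edges, so its degree is at most $(g-1)+(n-1)$.
\end{proof}

For the second input, put
\[
w^\al=\epsilon^2\eta^{\al\beta}\p_x\p_\beta\F,\qquad w=v+\sum_{h\ge1}\epsilon^{2h}w_h .
\]

\begin{thm}[\cite{BDGR,BGR,BS,BLS,BSS}]\label{drdz}
The following statements hold for every CohFT with unit.
\begin{itemize}
\item[(a)] There are differential polynomials $\Theta^{[g]}_{AB}$ of degree $2g$ such that
\[
\epsilon^2\p_A\p_B\F=\sum_{g\ge0}\epsilon^{2g}\,\Theta^{[g]}_{AB}(w,w_x,\dots).
\]
\item[(b)] There are differential polynomials $\mathcal P_g$ of degree $2g-2$ such that the
series
\[
\F^{\rm DR}=\F+\sum_{g\ge1}\epsilon^{2g-2}\,\mathcal P_g(w,w_x,\dots)
\]
has the following correlators $\la\prod\tau_{d_i}(e_{\al_i})\ra^{\rm DR}_g$ for $g\ge1$. They
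vanish if $\sum d_i\le2g-2$. Otherwise they equal
$\int A^g_{d_1,\dots,d_n}\,\Omega_{g,n}(e_{\al_1},\dots,e_{\al_n})$. The class
$A^g_{d_1,\dots,d_n}$ does not depend on the theory. It is a rational combination of classes
$\pi_{1*}(\lambda_g\,{\rm DR}_T)$, where ${\rm DR}_T$ is a product of double ramification
cycles glued along a stable tree $T$ with $n+1$ legs.
\end{itemize}
\end{thm}

These statements were reduced to tautological relations in \cite{BGR,BS}. The relations were
proved in \cite{BLS,BSS}; see the introduction of \cite{BLS} for the removal of
semisimplicity. Being consequences of relations with rational coefficients, they hold over any
coefficient ring that we allow, and so they hold for $\Omega^v$.

\subsection{The genus $g$ $G$-function}\label{s22}

Fix $g\ge2$. For positive integers $k_1,\dots,k_n$ define $\beta_{g;k_1,\dots,k_n}$ by
induction on $n$ from the identity
\begin{equation}\label{beta}
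\psi_1^{k_1}\cdots\psi_n^{k_n}=\sum_{\{I_1,\dots,I_r\}}\ \sum_{l_1,\dots,l_r\ge1}
{\rm gl}_*\Big(\beta_{g;l_1,\dots,l_r}\times\prod_{a=1}^r\theta_{I_a,l_a}\Big).
\end{equation}
The first sum is over the set partitions of $\{1,\dots,n\}$. For a singleton we put
$\theta_{\{i\},l}=\delta_{l,k_i}$. If $|I_a|\ge2$, the map ${\rm gl}$ attaches a rational curve
with the markings $I_a$ to the $a$-th point of the genus $g$ curve, and
\[
\theta_{I,l}=\sum_{\substack{0\le j_i\le k_i\\ \sum_{i\in I}j_i=l+1}}
\frac{(l+1)!}{\prod_{i\in I}j_i!}\prod_{i\in I}\psi_i^{k_i-j_i}\ \in H^*(\oM_{0,|I|+1}).
\]
The partition into singletons contributes $\beta_{g;k_1,\dots,k_n}$. By induction this class is
a combination of $\psi$-strata of degree $\sum k_i$. For example, $\beta_{g;k}=\psi_1^k$ and
$\beta_{g;1,1}=\psi_1\psi_2-2\,{\rm gl}_*(\psi\times1)$, which gives \eqref{G2}.

Call $\sum k_i$ the \emph{height} of the monomial $y_{k_1}\cdots y_{k_n}$.

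\begin{lem}\label{exp}
We have
\begin{equation}\label{Fy}
\F_g=\sum_{n\ge0}\frac1{n!}\sum_{k_1,\dots,k_n\ge1}\int_{\oM_{g,n}}\beta_{g;k_1,\dots,k_n}\,
\Omega^v_{g,n}(y_{k_1},\dots,y_{k_n}).
\end{equation}
The terms of height at most $2g-2$ add up to the differential polynomial $P_g$ obtained from
\eqref{Gg} by letting $n$ run from $1$ to $2g-2$.
\end{lem}

\begin{proof}
Apply \eqref{KM} to $\p_x^{l+1}\p_\al\F_0$ and use the string equation $l+1$ times. For
$l\ge1$ this gives
\[
\eta(y_l,a)=\eta(s_l,a)+\sum_{m\ge2}\frac1{m!}\sum_{k_1,\dots,k_m\ge1}
\int_{\oM_{0,m+1}}\theta_{\{1,\dots,m\},l}\,\Omega^v_{0,m+1}(s_{k_1},\dots,s_{k_m},a).
\]
Substitute this in the right side of \eqref{Fy}. The splitting axiom and \eqref{beta} turn the
result into $\sum_n\la s(\psi)^n\ra^v_g/n!$, which is $\F_g$.

Let $\mathcal D=\sum_A\tilde t^A\p_A$. The dilaton equation gives
\begin{equation}\label{dil}
\mathcal D\F_g=(2-2g)\F_g,\qquad \mathcal Dv^{(k)}=-k\,v^{(k)} .
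\end{equation}
Let $f_j$ be the part of \eqref{Fy} of height $j$, and let $\p_e$ be the derivative in $y_1$
along $e$. Since $v_x=y_1+e$, equation \eqref{dil} says that $\p_ef_{j+1}=(2g-2-j)f_j$. Hence
$f_{2g-2-j}=\p_e^jf_{2g-2}/j!$. By Taylor's formula,
\[
\sum_{j\le2g-2}f_j=f_{2g-2}(y_1+e,y_2,\dots)=P_g.\qedhere
\]
\end{proof}

In \eqref{Gg} we have $n\ge g$, so every $k_i$ is at most $g-1$, as claimed in Theorem
\ref{main}. Each monomial of $P_g-\G_g$ has fewer than $2g-2$ factors, and so contains a jet of
order at least two. Therefore $\F_g=P_g=\G_g$ on the small phase space. This is Lemma
\ref{small}.

We say that a tensor valued series in $t$ is \emph{of genus at most $h$} if each of its Taylor
coefficients is the value at $v=0$ of an element of $\K_h$ that does not depend on the theory.
The property is preserved by derivatives, products and contractions. The series $\F_h$ and the
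elements of $\cS_h$ have it. It can be tested in the variables $y$ instead of $t$. Indeed, the
change of variables is the identity plus nonlinear terms, it does not lower the height, and its
coefficients are genus zero correlators.

\begin{lem}\label{lower}
The series $\F_g-\G_g$ is of genus at most $g-1$.
\end{lem}

\begin{proof}
We first show that the genus $h$ part $\F^{\rm DR}_h$ is of genus at most $h-1$ for $h\ge1$. By
Pixton's formula \cite{JPPZ}, double ramification cycles are combinations of $\psi$-strata. The
class $\lambda_h=(-1)^h{\rm DR}_h(0,\dots,0)$ is a combination of $\psi$-strata whose graphs
contain a cycle. A product of two $\psi$-strata is a combination of $\psi$-strata whose graphs
degenerate both factors \cite{GrP}. So $\lambda_h{\rm DR}_T$ involves only vertices of genus
less than $h$. The push-forward $\pi_{1*}$ amounts to inserting $e$, and the claim follows from
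the splitting axioms.

Now expand Theorem \ref{drdz}(b) in $\epsilon$:
\[
\F_h^{\rm DR}=\F_h+\mathcal P_h(v,v_x,\dots)+Y_h .
\]
Here $Y_h$ is a finite sum of contractions of derivatives of $\mathcal P_1,\dots,\mathcal
P_{h-1}$ with $x$-derivatives of $w_1,\dots,w_{h-1}$. By induction, $Y_h$ is of genus at most
$h-1$ and $\mathcal P_h$ is of genus at most $h$. Thus $\F_g+\mathcal P_g$ is of genus at most
$g-1$. All monomials of $\mathcal P_g$ have height at most $2g-2$. Hence the part of $\F_g$ of
greater height, which is $\F_g-P_g$, is of genus at most $g-1$.

The coefficients of $P_g-\G_g$ are integrals of classes $\beta$ of degree $2g-2$ on $\oM_{g,n}$
with $1\le n<g$. As $2g-2>g-2+n$, Lemma \ref{red} gives $P_g-\G_g\in\cS_{g-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s23}

Lemma \ref{lower} treats the Taylor coefficients one by one. The next lemma sums them into a
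finite expression.

\begin{lem}\label{finite}
For every $g\ge2$ the difference $R_g=\F_g-\G_g$ belongs to $\cS_{g-1}$.
\end{lem}

\begin{proof}
Define
\[
L_{AB}f=\p_A\p_Bf-\frac{\p\Theta^{[0]}_{AB}}{\p v^\gamma}\,\eta^{\gamma\delta}\p_x\p_\delta f .
\]
For $h\ge1$ the coefficient of $\epsilon^{2h}$ in Theorem \ref{drdz}(a) reads
\begin{equation}\label{L}
L_{AB}\F_h=\Theta^{[h]}_{AB}(v,v_x,\dots)+Z^{[h]}_{AB},
\end{equation}
where $Z^{[h]}_{AB}$ is the coefficient of $\epsilon^{2h}$ in
\[
\sum_{j<h}\epsilon^{2j}\,\Theta^{[j]}_{AB}\big(v+\epsilon^2w_1+\dots+\epsilon^{2h-2}w_{h-1}\big).
\]
Thus $Z^{[1]}_{AB}=0$. In general $Z^{[h]}_{AB}$ is a finite sum of derivatives of order at
most $h$ of the $\Theta^{[j]}_{AB}$, $j<h$, contracted with $x$-derivatives of
$w_1,\dots,w_{h-1}$. By induction on $h$, the series $Z^{[h]}_{AB}$ is of genus at most $h-1$
and $\Theta^{[h]}_{AB}$ is of genus at most $h$.

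Put $\Xi_{AB}=\Theta^{[g]}_{AB}-L_{AB}\G_g$. This is a differential polynomial of degree $2g$,
because $\p_Av^\gamma=\eta^{\gamma\delta}\p_x\Theta^{[0]}_{A;\delta,0}$. We have
\begin{equation}\label{LR}
L_{AB}R_g=\Xi_{AB}+Z^{[g]}_{AB}.
\end{equation}
By Lemma \ref{lower}, $\Xi_{AB}$ is of genus at most $g-1$.

Multiply \eqref{LR} by $\tilde t^A\tilde t^B$, sum over $A$ and $B$, and restrict to $\Sigma$.
Only the terms with $p,q\ge1$ remain. For these the second term of $L_{AB}$ vanishes on
$\Sigma$, since $\nabla\Theta^{[0]}_{AB}(0)$ is the integral of $\psi_1^p\psi_2^q$ over the
point $\oM_{0,3}$. Moreover $\sum\tilde t^A\tilde t^B\p_A\p_B=\mathcal D(\mathcal D-1)$, and
$\mathcal DR_g=(2-2g)R_g$ by \eqref{dil}. We obtain on $\Sigma$ the recursion
\begin{equation}\label{rec}
(2g-2)(2g-1)\,R_g=\sum_{p,q\ge1}\tilde s_p^\al\,\tilde s_q^\beta\,
\big(\Xi_{\al,p;\beta,q}+Z^{[g]}_{\al,p;\beta,q}\big).
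\end{equation}

\emph{The sum is finite.} Call the least number of factors in a monomial of a series its
valuation. It is the same in $t$ and in $y$. For dimension reasons, $\p_A\p_B\F_h$ has
valuation at least $p+q-3h+1$. By \eqref{L} and induction on $h$, the valuation of
$\Theta^{[h]}_{AB}$ tends to infinity with $p+q$, uniformly in the theory. The same is true of
$L_{AB}\G_g$. Indeed, by the chain rule each of its terms contains, up to a bounded number of
derivatives, the factor $\p_A\p_B\F_0$ or both of the factors $\p_Av$ and $\p_Bv$.

On $\Sigma$, a differential polynomial of degree at most $2g$ is a polynomial in
$y_1,y_2,\dots$ with at most $2g$ factors in each monomial. So it vanishes on $\Sigma$ once its
valuation exceeds $2g$. This applies to $\Xi_{AB}$ and to the derivatives of the
$\Theta^{[j]}_{AB}$ that occur in $Z^{[g]}_{AB}$. Hence the terms of \eqref{rec} vanish when
$p+q$ exceeds a bound that depends only on $g$.

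\emph{Each term has the required form.} On $\Sigma$, a differential polynomial of genus at most
$g-1$ and of degree at most $2g$ coincides with an element of $\cS_{g-1}$, since only finitely
many of its Taylor coefficients contribute. This covers $\Xi_{AB}$ and the derivatives of the
$\Theta^{[j]}_{AB}$ with $j<g$. We know that $\tilde s_p\in\cS_0$, and $w_1\in\cS_1$ by
\eqref{F1}. By induction on $g$, we have $\F_h=\G_h+R_h\in\cS_h$ for $2\le h<g$, and so
$\p_x^kw_h\in\cS_h$.

Thus $R_g$ coincides on $\Sigma$ with a fixed element of $\cS_{g-1}$. The shift principle
extends the equality to the whole large phase space.
\end{proof}

Next we pass from ancestors to derivatives of the free energies.

\begin{lem}\label{SB}
$\cS_h\subset\B_h$ for all $h\ge0$.
\end{lem}

\begin{proof}
The jets $v^{(k)}$, $k\ge1$, are vertex tensors of genus zero. On functions of $v$ we have
$\eta^{\al\beta}\nabla_\beta=(M^{-1})^{\al\beta}\p_\beta$. So if a tensor in $\B_h$ depends
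only on $v$, then its derivative $\nabla$ lies in $\B_h$. It remains to treat the ancestors of
genus $h$, and we use induction on $h$.

For $h=0$, the structure constants of the product are
$(M^{-1})^{\gamma\delta}\p_\al\p_\beta\p_\delta\F_0$. The ancestors without $\psi$-classes are
their derivatives, and Lemma \ref{red} gives all the others. For $h=1$, Lemma \ref{red} reduces
the ancestors to $\K_0$ and the derivatives of $\nabla G$. By \eqref{F1}, $\nabla G\in\B_1$.

Let $h\ge2$. We first show that the coefficients of $\G_h$ lie in $\B_h$. They are the tensors
\[
\frac{\p^n(\F_h-R_h)}{\p v^{(k_1)}\cdots\p v^{(k_n)}},\qquad k_i\ge1,\quad\sum k_i=2h-2 .
\]
The derivatives of $R_h$ lie in $\cS_{h-1}\subset\B_{h-1}$. For $\F_h$ we use the chain rule
through the coordinates $(v,s_1,s_2,\dots)$. By \eqref{KM}, the derivative of $\F_h$ in
$s_{j_1},\dots,s_{j_m}$ at fixed $v$ is a vertex tensor, and it vanishes if
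$\sum(j_i-1)>3h-3$. The derivatives of the $s_j$ with respect to the jets lie in $\cS_0$. So
the chain rule gives a finite expression in $\B_h$.

Now consider an ancestor $\la\tau_{k_1}\cdots\tau_{k_n}\ra^v_h$. If all $k_i\ge1$, which
includes the case $n=0$, it is the derivative of $\G_h+R_h$ in $s_{k_1},\dots,s_{k_n}$ at
$s=0$. This is a sum of an element of $\K_{h-1}$ and of contractions of the coefficients of
$\G_h$ with elements of $\K_0$. So it lies in $\B_h$. If some $k_i=0$, formula \eqref{nabla}
expresses the ancestor through ancestors with $n-1$ insertions and their derivatives $\nabla$.
Induction on $n$ completes the proof.
\end{proof}

The last step uses three operations on CohFTs:
\begin{itemize}
\item the direct sum of $m$ copies;
\item the rescaling $\eta\mapsto\rho\,\eta$, $\Omega_{h,n}\mapsto\rho^{1-h}\Omega_{h,n}$;
\item the multiplication of the degree $j$ part of each $\Omega_{h,n}$ by $\rho^j$.
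\end{itemize}

\begin{lem}\label{graphs}
Let $f$ be $\F_g$ or $R_g$. Suppose that $f$ equals a fixed element of $\B_h$ on a class of
theories closed under these operations. Then on this class $f$ is a fixed finite rational
combination of weighted graphs of genus $g$, with vertices of genus at most $h$ and with
properties 1 and 2.
\end{lem}

\begin{proof}
Apply Lemma \ref{red} to every vertex tensor. This gives property 1. Replace each vector
$e^\al$ by $(M^{-1})^{\al\beta}\p_x^2\p_\beta\F_0$. In each closed chain of the tensors
$\eta^{\pm1}$ and $M^{-1}$, insert the identity $(M^{-1})^{\al\gamma}\p_x\p_\gamma\p_\beta\F_0$.
Every chain now joins two vertex tensors and equals some $M^{-\mu}$. So $f$ is a polynomial in
the $Q_\Gamma$.

Evaluate this identity on the direct sum of $m$ copies, with the same times in each copy. Then
$f$ and every $Q_\Gamma$ are multiplied by $m$. The part of the identity that is linear in $m$
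expresses $f$ linearly in the $Q_\Gamma$.

The second operation multiplies $f$ by $\rho^{1-g}$ and $Q_\Gamma$ by $\rho^{1-g(\Gamma)}$. So
we may keep only the graphs of genus $g$. Let such a graph have $E$ edges, $L$ legs, total
weight $W$ and total level $K$. The eigenvalue of $-\mathcal D$ is $2g-2$ on $f$ and
$2g-2+L-W$ on $Q_\Gamma$. The third operation, combined with
$t^{\al,p}\mapsto\rho^{p-1}t^{\al,p}$, multiplies $f$ by $\rho^{3g-3}$ and $Q_\Gamma$ by
$\rho^{3g-3+L-E-K}$. So we may keep only the graphs with $L=W=E+K$.
\end{proof}

By Lemmas \ref{finite} and \ref{SB}, $R_g\in\B_{g-1}$. Lemma \ref{graphs}, applied to the class
of all theories, now gives Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{sharp}}\label{s24}

\emph{Part (a).} Take the rank one theory $\exp(\sigma\,{\rm ch}_{2g-1}(\mathbb E))$, where
$\mathbb E$ is the Hodge bundle. The class ${\rm ch}_{2g-1}(\mathbb E)$ vanishes in genus less
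than $g$, so the graph sum does not depend on $\sigma$. In genus $g$ the class is a nonzero
multiple of $\lambda_g\lambda_{g-1}$, and
$\int_{\oM_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}\ne0$ \cite{Mum,GeP}. By \eqref{Fy}, the
coefficient of $y_{g-1}$ in $\F_g$ depends on $\sigma$. So the remainder must involve
$v^{(g-1)}$.

\medskip\noindent
\emph{Part (b).} Suppose that such a combination exists. Taking the part of degree two, we may
assume that each graph has as many legs as edges.

\emph{Step 1: a Hodge deformation.} Multiply $\Omega$ by $\exp(\sigma\lambda_1)$, and let
$\delta$ denote the coefficient of $\sigma$. The genus zero part does not change. The relations
$\lambda_1=\frac1{12}\delta_0$ on $\oM_{1,1}$ and
$\lambda_1=\frac1{10}\delta_0+\frac15\delta_1$ on $\oM_2$ \cite{Mum} give
\[
\delta\F_1=\frac\phi{24},\qquad
\delta\F_2=\frac1{20}\eta^{\al\beta}\p_\al\p_\beta\F_1+\frac1{10}\eta^{\al\beta}\p_\al\F_1\,\p_\beta\F_1 .
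\]
Here $\phi=\eta^{\al\beta}\p_\al\p_\beta\F_0$ is a function of $v$, with gradient
$X=\eta^{\al\beta}e_\al\cdot e_\beta$. By \eqref{L} with $h=1$, the expression
$\eta^{\al\beta}\p_\al\p_\beta\F_1$ differs by a differential polynomial from
$\p_\al\phi\,(M^{-1})^{\al\beta}\p_x\p_\beta\F_1$.

Hence, modulo differential polynomials, $\eta^{\al\beta}\p_\al\F_1\p_\beta\F_1$ is a universal
combination of graphs in which one vertex of genus one carries $\phi$ in place of $\F_1$. If
there is a second vertex of genus one, expand it by \eqref{F1}. We are left with one-loop
graphs that contain $\phi$, and with trees that contain $\phi$ and $G$. All other vertices have
genus zero, all weights are one, and there are as many legs as edges.

\emph{Step 2: special jets.} Assume that at $v=0$ the algebra has an orthonormal basis of
idempotents, so that $X=e$ there. Use this basis, restrict to
\[
v=0,\qquad v_x=(\xi_1,\xi_2,\dots),\qquad v^{(k)}=0\quad(k\ge2),
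\]
and compute modulo polynomials in the $\xi_i$.

A genus zero vertex with one edge and $k$ legs contributes the vector $M^{-1}v^{(k-1)}$. So it
can be replaced by a leg if $k=2$, and it kills the graph if $k>2$. A genus zero vertex with
two edges and one leg can be erased. Three shapes remain: a path from $\phi$ to $G$, a cycle
through $\phi$, and a cycle joined to $\phi$ by a path. Apart from one leg at each genus zero
vertex with two edges, the first two shapes have one leg and the third has two.

Let $m_a$ be multiplication by $a$, and let $m'_a$ be its $x$-derivative at constant $a$. Put
$N=M^{-1}\p_xM$, $N_2=M^{-1}\p_x^2M$ and $X'=\p_xX$. The first derivatives of $\phi$ and $G$ in
the times $t^{\al,0}$ are $MX$ and $M\nabla G$. The third derivative of $\F_0$, contracted with
a vector $a$, is $Mm_a$. The second derivative of $\phi$ is
$M(\nabla^2\phi)M+(\p_xM)m_X+Mm'_X$. It follows that the paths give polynomials. Modulo
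polynomials, the other two shapes give combinations of
\begin{gather*}
\tr(N^2m_X),\qquad\tr(N_2m_X),\qquad\tr(Nm'_X),\\
\tr(Nm_a),\ \ \tr m'_a\quad(a=NX,\ X'),\qquad \tr m_a\quad(a=N^2X,\ N_2X,\ NX').
\end{gather*}
At our point $m_X=1$ and $m'_X=0$. Also $NX=M^{-1}v_{xx}=0$ and $N_2X=M^{-1}v_{xxx}=0$.
Finally $\tr m_a=\eta(e,a)$, and $\tr m'_{X'}$ is a polynomial.

On the other side, \eqref{F1} gives $24\,\p_i\F_1=N_{ii}+X'_i+24\,\xi_i\nabla_iG$, and
$\xi_iN_{ii}$ is a polynomial. We conclude that there are constants $a_1,\dots,a_4$,
independent of the theory, such that
\begin{equation}\label{nogo}
\sum_iN_{ii}^2\equiv a_1\tr N^2+a_2\tr N_2+a_3\tr(Nm_{X'})+a_4\,\eta(e,NX').
\end{equation}

\emph{Step 3: two test theories.} We act by $R$-matrices \cite{PPZ} on direct sums of trivial
theories. This leaves the cubic part $\frac16\sum v_i^3$ of the potential unchanged.

First take rank two and $R=\exp(rz^2)$, with $r\ne0$ skew-symmetric. The potential has no
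quartic term. In its quintic term, the coefficient of $v_1^4v_2$ is a nonzero multiple of
$r_{12}$. By the unit axiom the quintic term is therefore a nonzero multiple of $(v_1-v_2)^5$.
So $N=0$, while $\tr N_2$ is a nonzero multiple of $(\xi_1-\xi_2)^3(\xi_1^{-1}+\xi_2^{-1})$.
Hence $a_2=0$.

Next take rank three and $R=\exp(rz)$, with $r$ symmetric. The fourth derivative of the
potential along $v$ receives contributions from the legs, the edges and the dilaton leaf. They
add up to
\[
\sum_{i,k}r_{ik}\big(-4v_i^3v_k+3v_i^2v_k^2+v_i^4\big)=\sum_{i<k}r_{ik}(v_i-v_k)^4 .
\]
Therefore, for $i\ne k$,
\[
(\p_xM)_{ik}=-r_{ik}(\xi_i-\xi_k)^2,\qquad(\p_xM)_{ii}=\sum_lr_{il}(\xi_i-\xi_l)^2,\qquad
X'_i=2\sum_lr_{il}(\xi_i-\xi_l).
\]
The double poles in \eqref{nogo} give $a_1=1$. Since
\[
\tr N^2-\sum_iN_{ii}^2=\sum_{i\ne k}r_{ik}^2\,\frac{(\xi_i-\xi_k)^4}{\xi_i\xi_k},
\]
the residue of \eqref{nogo} at $\xi_1=0$ is
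\[
0=2\sum_{k=2,3}r_{1k}^2\xi_k^3+a_3X'_1\sum_{k=2,3}r_{1k}\xi_k^2
+a_4\sum_{k=2,3}r_{1k}\xi_k^2\,(X'_1-X'_k).
\]
Only the last sum depends on $r_{23}$, so $a_4=0$. The coefficient of $r_{12}r_{13}$ then gives
$a_3=0$. The first sum is not zero, and we have a contradiction. \qed

\section{Examples}\label{s3}

The examples all follow from bounds on the degrees of the classes $\Omega_{h,n}$. Degree counts
of this kind were used in \cite{LW1,LW2} in genus two.

\begin{lem}\label{deg}
\begin{itemize}
\item[(a)] If $\Omega_{g,n}$ has no component of degree $g-1+n$ for any $n\ge g$, then
$\G_g=0$.
\item[(b)] Let $j\in\{0,1\}$. Consider the theories in which all components of $\Omega_{h,n}$
have degree less than $2h-2+n$ whenever $h>j$. For all of them $\F_g$ is given by one and the
same finite combination of weighted graphs with vertices of genus at most $j$.
\end{itemize}
\end{lem}

\begin{proof}
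The map $\pi_{m*}$ lowers the degree by $m$, so both hypotheses pass from $\Omega$ to
$\Omega^v$. A class of degree $2g-2$ on $\oM_{g,n}$ pairs only with classes of degree $g-1+n$.
This proves (a).

For (b), start from $\F_g=\G_g+R_g\in\cS_g$ and reduce all ancestors by Lemma \ref{red}. An
ancestor of genus $h\ge1$ whose $\psi$-degree is at most $h-1$ sees only the components of
degree at least $2h-2+n$. It therefore vanishes if $h>j$. So $\F_g$ equals a fixed element of
$\cS_j\subset\B_j$. The hypothesis is preserved by the three operations, and Lemma \ref{graphs}
applies.
\end{proof}

\subsection{The $ADE$ singularities}

We take the FJRW theories \cite{FJR} with the symmetry groups chosen as in \cite{DLZ}. The class
$\Omega_{h,n}(e_{\al_1},\dots,e_{\al_n})$ has degree $d(h-1)+\sum q_{\al_i}$, where
$0\le q_\al\le d<1$. For $h\ge1$ this degree is at most
\[
d\,(h-1+n)<h-1+n\le2h-2+n .
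\]
So Lemma \ref{deg}(a) applies, and Lemma \ref{deg}(b) applies with $j=0$ and with $j=1$. This
proves Theorem \ref{ade} for the singularities.

\subsection{The $\PP^1$-orbifolds}

Let the orbifold have Euler characteristic $\chi\ge0$. Its orbifold cohomology has a homogeneous
basis with degrees $q_\al\in[0,1]$, in which only the point class $\omega$ has degree one. The
maps of degree $D$ contribute to $\Omega_{h,n}(e_{\al_1},\dots,e_{\al_n})$ a class of degree
\[
h-1+\sum_iq_{\al_i}-D\chi\ \le\ h-1+n .
\]
For $h\ge2$ this is less than $2h-2+n$, so Lemma \ref{deg}(b) applies with $j=1$.

If $\chi>0$, the bound is attained only when $D=0$ and every insertion is $\omega$. A map of
degree zero is constant on the coarse curve, and $\omega^2=0$. So this contribution vanishes
for $n\ge2$, and in particular for $n\ge g$. Lemma \ref{deg}(a) gives $\G_g=0$. This completes
the proof of Theorem \ref{ade}. \qed

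\subsection{Some other examples}

\begin{exa}
For the trivial theory $\G_2=0$, and
\[
\Theta_{1,1}=\frac{w^3}3+\epsilon^2\Big(\frac{w_x^2}{24}+\frac{ww_{xx}}6\Big)
+\epsilon^4\frac{w_{xxxx}}{144},\qquad \Theta^{[2]}_{1,4}\big|_{w=0}=\frac{w_x^4}{384},
\]
where the subscripts are $p$ and $q$. The monomial $v_{xxxx}/v_x^2$ enters \eqref{rec} through
$\Theta^{[2]}_{1,1}$, through $Z^{[2]}_{1,1}$, and through the two terms containing
$\tilde s_1\tilde s_4$. Its coefficient in $\F_2$ is
$\frac16\big(\frac1{144}+\frac1{288}-\frac2{384}\big)=\frac1{1152}$, which is the known value.
\end{exa}

\begin{exa}
For $\PP^2$ we have $\G_g\ne0$ for all $g\ge2$. This follows from Lemma \ref{small}, because
the plane has nonzero primary invariants in every genus.
\end{exa}

\section{Conclusion}

The decomposition \eqref{dec} shows that, for any CohFT with unit, $\F_g$ is a rational
function of the jets whose denominator is a power of $\det M$. It also shows that everything in
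$\F_g$ except the polynomial $\G_g$ is a finite universal expression in the lower genera.

Two questions remain open. The first is to find a closed formula for the constants $c_\Gamma$.
The second concerns the $ADE$ singularities. By Theorem \ref{sharp}(b), edges of weight one do
not suffice for general theories. By \cite{DLZ,LW1}, they do suffice for the $ADE$
singularities in genus two. We do not know whether this remains true for $g\ge3$.

\end{document}
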